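\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Canonical Deformations by Evaluation of Cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The aim of this note is to give a short proof of Ran's description
\cite{R1} of the universal formal deformation of a compact complex manifold
$X$ that has no holomorphic vector fields. Let $T$ be the tangent sheaf of
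$X$. By the theory of Kodaira and Spencer, $H^1(X,T)$ classifies first-order
deformations, and a deformation with base $S$ has a linear classifying map
$$\kappa:T_0S\to H^1(X,T).$$
To reach order $n$, Ran replaces $X$ by the space $X\langle n\rangle$ of its
nonempty subsets with at most $n$ points, and $T$ by the \emph{Jacobi
complex} $J_n$, which we recall in Section 1.2. All our local algebras have
residue field $\CC$, and we say that $(R,m)$ has \emph{exponent} $n$ if
$m^{n+1}=0$. The following is \cite[Theorem 0.1]{R1}, with uniqueness made
explicit.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold with $H^0(X,T)=0$.

(i) For every $n\geq1$, the space
$$R^u_n=\CC\oplus\HH^0(J_n)^*$$
is canonically an artin local algebra of exponent $n$, and is the base of a
canonical flat deformation $X^u_n$ of $X$. These deformations form a direct
system. Its limit is a formal deformation $\hat X^u$ over the complete local
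noetherian algebra $\hat R^u=\varprojlim R^u_n$.

(ii) Let $X_n$ be a flat deformation of $X$ over an artin local algebra $R_n$
of exponent $n$. There is exactly one pair consisting of a homomorphism
$\alpha_n:R^u_n\to R_n$ and an isomorphism of deformations
$X_n\simeq\alpha_n^*X^u_n$.

(iii) Let $\hat X=\varinjlim X_n$ be a formal deformation over a complete
local noetherian algebra $\hat R=\varprojlim R_n$. Then the $\alpha_n$ have a
limit $\hat\alpha:\hat R^u\to\hat R$, and
$\hat X\simeq\hat\alpha^*\hat X^u$.
\end{theorem}

Our method is to write down the family by the same formula as its base. Let
$\cA$ be the Dolbeault resolution of $\cO=\cO_X$, and let $L$ be the
differential graded (dg) Lie algebra of global $T$-valued Dolbeault forms.
The Lie algebra cochains of $L$ of order $\leq n$ with coefficients in $\CC$
form a dg algebra $B_n$. Those with coefficients in $\cA$ form a sheaf of dg
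algebras $\cM_n$. We take
$$R^u_n=H^0(B_n),\qquad \cO_{X^u_n}=\cH^0(\cM_n).$$
This is a deformation because local coordinates lift to cocycles. Any
deformation is the kernel of an operator $\db+\phi$, and evaluating cochains
at $\phi$ gives $\alpha_n$ and the required isomorphism together.

Earlier proofs obtain $X^u_n$ from a solution of the Maurer--Cartan equation
$\db\phi+\frac12[\phi,\phi]=0$ over the ring $R^u_n$. In \cite{R1} this
requires that every `morphic' hypercohomology class have an exponential
representative, and universality requires that the class determine the
deformation; both points are worked out there for $n=2$. The shortest general
argument known to us combines the work of Goldman--Millson \cite{GM} and Hinich
\cite[1.3.2, 1.5]{H}. It identifies deformations with Maurer--Cartan elements
modulo the gauge group, chooses a quasi-isomorphic subalgebra of $L$ in
positive degrees, and shows that this replacement does not change the set of
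gauge classes. To get a canonical family one must then remove the dependence
on the choice.

Of these steps we keep only the elementary fact that every deformation comes
from some $\phi$, which is proved in Lemma \ref{form}. The gauge group, the
Campbell--Hausdorff formula and gauge fixing do not occur, and no choice enters
the definition of $X^u_n$. The only equation to be solved in proving that
$X^u_n$ is a deformation is a linear one on a polydisc.

Several ingredients are borrowed. The standard complex and its tautological
twisting cochain are Quillen's \cite[Appendix B]{Q}. The view of Lie algebra
cochains as functions on moduli goes back to Deligne, Drinfeld and Feigin; see
Hinich--Schechtman \cite{HS}, and also Yanagida \cite{Y} for Jacobi complexes
on schemes. The cocycle $\epsilon(\phi)$ of Section 4 is the one in
\cite[Section 4]{R1}, so our $\alpha_n$ is Ran's Kodaira--Spencer homomorphism.
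The uniqueness argument is the usual passage from versality to universality,
cf.\ \cite{S}. The closest antecedent of our formula for $\cO_{X^u_n}$ is
\cite[Theorem 3.1]{R2}, where the family already constructed in \cite{R1} is
expressed through Lie algebra chains with coefficients in $\cO$. What we add
is the observation that the cochain formula, taken as a definition, proves the
theorem directly.

We use without proof Dolbeault's theorem, the finiteness of $\dim H^*(X,T)$,
first-order Kodaira--Spencer theory, the local triviality of flat infinitesimal
deformations of a manifold, and the K\"unneth formula stated in Section 1.2.

\section{Cochains}

This section defines $B_n$ and $\cM_n$ and relates $B_n$ to the Jacobi
complex. Unmarked tensor products, duals and $\Hom$'s are algebraic and taken
over $\CC$, and the Koszul sign rule is in force.

\subsection{Standard complex}
Let $\cA$ be the sheaf of smooth $(0,*)$-forms on $X$, let $\cL$ be the sheaf
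of such forms with values in $T$, and put $L=\Gamma(X,\cL)$. In holomorphic
coordinates $z=(z_i)$, a section $a=\sum a_i\partial_i$ of $\cL$ acts on $\cA$
as the derivation $\omega\mapsto\sum a_i\wedge\partial_i\omega$, where
$\partial_i=\partial/\partial z_i$ is applied to the coefficients of $\omega$.
With the graded commutator as bracket and the differential $\db a=[\db,a]$,
the sheaf $\cL$ is a dg Lie algebra resolving $T$, and $H^*(L)=H^*(X,T)$.

The standard complex of $L$, truncated at order $n$, is the cocommutative dg
coalgebra
$$C_n=\bigoplus_{k=0}^nS^k(L[1]).$$
Its coproduct $\Delta$ is the multiplicative extension of
$a\mapsto a\otimes1+1\otimes a$. Its differential is
\begin{equation}\label{D}
\begin{split}
D(a_1\cdots a_k)={}&-\sum_i\pm(\db a_i)\,a_1\cdots\hat a_i\cdots a_k\\
&+\sum_{i<j}\pm(-1)^{|a_i|}[a_i,a_j]\,
a_1\cdots\hat a_i\cdots\hat a_j\cdots a_k .
\end{split}
\end{equation}
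Here $|a|$ is the degree in $L$, and $\pm$ is the sign incurred in $S^k(L[1])$
by moving $a_i$, or $a_ia_j$, to the front.

\subsection{Jacobi complex}
For $1\le k\leq n$ let $\pi_k:X^k\to X\langle n\rangle$ send a tuple to its
set of entries. With the quotient topology from $X^n$, the space
$X\langle n\rangle$ is compact Hausdorff, and each $\pi_k$ is continuous with
finite fibres. For $g=T$ or $\cL$ put
$$J_n(g)=\bigoplus_{k=1}^n\bigl(\pi_{k*}\,g[1]^{\boxtimes k}\bigr)_{\Sigma_k},$$
the external products being over $\CC$. The differential is \eqref{D}, where
$[a_i,a_j]$ is formed after restriction to the diagonal $x_i=x_j$. Then
$J_n=J_n(T)$ is the Jacobi complex. (In \cite{R1} each differential carries a
further nonzero constant, which is removed by rescaling the terms.)

\begin{lemma}\label{jacobi}
There is a canonical isomorphism $H^0(C_n)\simeq\CC\oplus\HH^0(J_n)$.
\end{lemma}

\begin{proof}
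Write $C_n=\CC\oplus C_n^+$, where $C_n^+$ is the part with $k\geq1$. The
external product of sections and the inclusion $T\subset\cL$ give maps
$$C_n^+\to R\Gamma(J_n(\cL))\leftarrow R\Gamma(J_n(T))$$
which respect the filtrations by $k$. It suffices to show that they are
quasi-isomorphisms on graded pieces. The functors $\boxtimes$, $\pi_{k*}$ and
$(\ )_{\Sigma_k}$ are exact, and the last two commute with sheaf cohomology.
This settles the right-hand map. It also shows that on the $k$-th piece the
left-hand map induces the $\Sigma_k$-coinvariants of the cross product
$$\bigl(H^*(X,T)[1]\bigr)^{\otimes k}\to\HH^*(X^k,T[1]^{\boxtimes k}).$$
This is bijective by the K\"unneth formula \cite[II.15]{B}: for sheaves $E,E'$
of vector spaces on compact Hausdorff spaces $Y,Y'$, the cross product
$H^*(Y,E)\otimes H^*(Y',E')\to H^*(Y\times Y',E\boxtimes E')$ is an
isomorphism.
\end{proof}

The comultiplication, or symbol map, which \cite{R1} puts on $J_n$ divides the
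factors of a product into two groups, just as $\Delta$ does. The maps above
respect this operation, so the ring structure we obtain from $\Delta$ is Ran's.

\subsection{Coefficients}
For a complex $(V,d)$, the graded space $\Hom(C_n,V)$ has the differential
$\delta_0f=df-(-1)^{|f|}fD$. A pairing $\mu$ between complexes induces the
pairing $(f,g)\mapsto\mu(f\otimes g)\Delta$ between these spaces. Since $C_n$
is a cocommutative dg coalgebra,
$$B_n=\Hom(C_n,\CC)\quad\text{and}\quad\cM_n(U)=\Hom(C_n,\cA(U)),
\qquad U\subset X\text{ open},$$
are thereby commutative dg algebras, and $\Hom(C_n,L)$ is a dg Lie algebra
acting on $\cM_n$ by derivations.

Let $\tau\in\Hom^1(C_n,L)$ be the projection on the summand $k=1$. Then
$$\delta_0\tau+\tfrac12[\tau,\tau]=0.$$
Indeed, the left side takes $a$ to $\db a-\db a$ and takes $ab$ to
$(-1)^{|a|}[a,b]+(-1)^{|a|-1}[a,b]$, while on monomials of any other length
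each term vanishes. Hence the derivation
\begin{equation}\label{delta}
\delta f=\db f-(-1)^{|f|}fD+\tau\cdot f
\end{equation}
of $\cM_n$ has square zero. From now on $\delta$ is the differential of
$\cM_n$. As $L$ kills constants, $B_n$ is a dg subalgebra.

Let $F^k$ be the dg ideal of cochains vanishing on $C_{k-1}$, in either
algebra. Then $F^0$ is the whole algebra, $F^jF^k\subset F^{j+k}$,
$F^{n+1}=0$, and
$$\cM_n/F^1=\cA,\qquad \cM_n/F^n=\cM_{n-1},\qquad B_n/F^n=B_{n-1}.$$

\begin{lemma}\label{graded}
Let $U$ be a coordinate polydisc and $0\leq k\leq n$. Then

(i) $\gr^kB_n\otimes\cO(U)\to\gr^k\cM_n(U)$ is a quasi-isomorphism;

(ii) $H^0(\gr^kB_n)=(S^kH^1(X,T))^*$;

(iii) $H^1(F^kB_n)=0$ and $H^1(F^k\cM_n(U))=0$.
\end{lemma}

\begin{proof}
The graded pieces are $S^k(L[1])^*$ and $\Hom(S^k(L[1]),\cA(U))$, with
differentials induced by $\db$ alone. The cohomology of $S^k(L[1])$ is
$W=S^k(H^*(X,T)[1])$, and that of $\cA(U)$ is $\cO(U)$. So the graded pieces
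have cohomology $W^*$ and $\Hom(W,\cO(U))$. As $\dim W<\infty$, this gives (i).
Since $H^0(X,T)=0$, the space $W$ lies in degrees $\geq0$, with
$W^0=S^kH^1(X,T)$. This gives (ii), and shows that no graded piece has
cohomology in positive degree, whence (iii).
\end{proof}

\section{Coordinates}

We record Taylor's formula for nilpotent increments, and use it to write an
arbitrary deformation in Dolbeault form.

On a coordinate chart, consider a sheaf of graded commutative algebras
containing $\cO$ in degree $0$. Let $Z_i=z_i+w_i$, where the $w_i$ are
nilpotent sections of degree $0$. For holomorphic $f$, define $f(Z)$ by the
finite sum
$$f(Z)=\sum_I\frac{\partial^If}{I!}\,w^I .$$

\begin{lemma}\label{taylor}
The map $f\mapsto f(Z)$ is a homomorphism of algebras. Let $d$ be a derivation
such that $d(f)=\sum(\partial_if)\,d(z_i)$ for all holomorphic $f$. If $d$ kills
every $Z_i$, then it kills every $f(Z)$.
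\end{lemma}

\begin{proof}
The first assertion is Leibniz's rule. For the second, differentiating term by
term gives $d(f(Z))=\sum(\partial_if)(Z)\,(d(z_i)+d(w_i))$.
\end{proof}

We identify a flat deformation over an artin local algebra $(R,m)$ with its
structure sheaf $\cO_R$. This is a sheaf of $R$-algebras on $X$, with a
reduction map to $\cO$, which is locally isomorphic to $\cO\otimes R$. The next
lemma is classical; compare \cite[Section 4]{R1}.

\begin{lemma}\label{form}
For every deformation $\cO_R$ there are $\phi\in L^1\otimes m$ with
$\db\phi+\frac12[\phi,\phi]=0$ and an isomorphism of $R$-algebras
$$\cO_R\simeq\cH^0(\cA\otimes R,\ \db+\phi)$$
compatible with the reduction maps to $\cO$.
\end{lemma}

\begin{proof}
We first find a homomorphism of $R$-algebras $\iota:\cO_R\to\cA^0\otimes R$
lifting $\cO\subset\cA^0$. On a chart where $\cO_R=\cO\otimes R$, such
homomorphisms are exactly the $R$-linear extensions of the substitutions
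$f\mapsto f(Z)$ with $Z\equiv z$ modulo $m$. Indeed, $f\mapsto(\iota f)(x)$ is a
local homomorphism from $\cO_x$ to the artin ring $R$, so it is determined by
the images of the coordinates.

Suppose $\iota$ is given on $X$ modulo $m^k$, where $k\geq1$. By lifting $Z$ we
get local lifts $\iota_\nu$ modulo $m^{k+1}$. Any two differ by a derivation
into the square-zero ideal $\cA^0\otimes m^k/m^{k+1}$. So for a partition of
unity $(\rho_\nu)$, the global lift $\sum\rho_\nu\iota_\nu$ is again a
homomorphism. By induction $\iota$ exists.

On a chart put $Z_i=\iota(z_i)$. The matrix $(\partial_jZ_i)$ is invertible,
being the identity modulo $m$. Thus a section of $\cL\otimes m$ is determined
by its values on the $Z_i$, and these can be prescribed freely in
$\cA\otimes m$. Define $\phi$ by $(\db+\phi)Z_i=0$. By Lemma \ref{taylor} this
is equivalent to $(\db+\phi)\iota=0$, so $\phi$ is independent of the chart.
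The section $\db\phi+\frac12[\phi,\phi]=(\db+\phi)^2$ of $\cL^2\otimes m$ kills
the $Z_i$, so it is zero.

Finally, $\iota:\cO_R\to(\cA\otimes R,\db+\phi)$ is a quasi-isomorphism,
because its graded map for the $m$-adic filtration is the Dolbeault resolution
$\cO\to\cA$ tensored with $\gr R$.
\end{proof}

\section{The family}

We now prove part (i) of Theorem \ref{main}. Define
$$R^u_n=H^0(B_n),\qquad\cO^u_n=\cH^0(\cM_n).$$
Then $R^u_n$ is a commutative algebra, and by Lemma \ref{jacobi} its underlying
space is $H^0(C_n)^*=\CC\oplus\HH^0(J_n)^*$. The sheaf $\cO^u_n$ is an
$R^u_n$-algebra. Reduction modulo $F^1$ gives maps $R^u_n\to\CC$ and
$\cO^u_n\to\cO$.

\begin{propo}\label{ring}
The algebra $R^u_n$ is artin local of exponent $n$. Its maximal ideal $m^u$ is
generated by $h=\dim H^1(X,T)$ elements, and $R^u_n/(m^u)^n=R^u_{n-1}$.
\end{propo}

\begin{proof}
Lemma \ref{graded} gives exact sequences, compatible with products,
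$$H^0(F^{k+1}B_n)\to H^0(F^kB_n)\to(S^kH^1(X,T))^*\to0,\qquad 0\le k\le n.$$
Lift a basis of $H^1(X,T)^*$ to $t_1,\dots,t_h\in H^0(F^1B_n)$. As the
characteristic is zero, the monomials of degree $k$ in the $t_i$ map to a basis
of $(S^kH^1(X,T))^*$. Those of degree $>n$ vanish. By descending induction,
$H^0(F^kB_n)$ is spanned by the monomials of degree $\geq k$. The case $k=0$
gives all the assertions but the last. That one follows from the case $k=n$
and the exact sequence
$H^0(F^nB_n)\to R^u_n\to R^u_{n-1}\to H^1(F^nB_n)=0$.
\end{proof}

\begin{propo}\label{family}
On each coordinate polydisc $U$ there is an isomorphism of $R^u_n$-algebras
$R^u_n\otimes\cO\simeq\cO^u_n$ compatible with reduction to $\cO$. Hence
$X^u_n=(X,\cO^u_n)$ is a flat deformation of $X$.
\end{propo}

\begin{proof}
Regard a holomorphic function $f$ as the cochain which sends $1$ to $f$ and
$C_n^+$ to $0$. Then $\delta f=\tau\cdot f$ is the cochain $a\mapsto a(f)$ on
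the summand $L[1]$. So $\delta f\in F^1$ and
$\delta f=\sum(\partial_if)\,\delta z_i$.

Since $H^1(F^1\cM_n(U))=0$, we can solve
$$\delta w_i=-\delta z_i,\qquad w_i\in F^1\cM_n^0(U).$$
The $w_i$ are nilpotent and the $Z_i=z_i+w_i$ are cocycles. By Lemma
\ref{taylor}, for each polydisc $U'\subset U$ the formula
$$B_n\otimes\cO(U')\to\cM_n(U'),\qquad b\otimes f\mapsto b\,f(Z)$$
defines a homomorphism of filtered dg algebras, compatible with restriction.
As $f(Z)\equiv f$ modulo $F^1$, its graded map is that of Lemma
\ref{graded}(i). It is therefore a quasi-isomorphism, and we conclude by taking
$H^0$.
\end{proof}

By a \emph{morphism} $\cO_{R'}\to\cO_R$ of deformations we mean a homomorphism
$\alpha:R'\to R$ together with a homomorphism $\theta:\cO_{R'}\to\cO_R$ of
sheaves of algebras which covers $\alpha$ and commutes with reduction to $\cO$.
A map of flat $R$-modules that is bijective modulo the nilpotent ideal $m$ is
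bijective. So a morphism is the same as a homomorphism $\alpha$ together with
an isomorphism of deformations
\begin{equation}\label{cart}
\cO_{R'}\otimes_{R'}R\simeq\cO_R .
\end{equation}

Reduction modulo $F^n$ gives morphisms $\cO^u_n\to\cO^u_{n-1}$, so the $X^u_n$
form a direct system in which each term is the restriction of the next. By
Proposition \ref{ring}, $\hat R^u=\varprojlim R^u_n$ is a quotient of
$\CC[[t_1,\dots,t_h]]$ whose truncations are the $R^u_n$. This proves (i).

\section{Universality}

By \eqref{cart}, part (ii) of Theorem \ref{main} says that there is exactly one
morphism from $\cO^u_n$ to any deformation $\cO_R$ over an algebra $(R,m)$ of
exponent $n$. Fix such a deformation.

\subsection{Existence}
Take $\phi$ as in Lemma \ref{form}. It has degree $0$ in $L[1]\otimes m$, and
$\phi^{n+1}=0$ in the symmetric algebra $S(L[1])\otimes R$. Thus
$$\epsilon=\epsilon(\phi)=\sum_{k\geq0}\frac{\phi^k}{k!}$$
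is an element of degree $0$ of $C_n\otimes R$. From the definitions of
$\Delta$, $\tau$ and $D$,
$$\Delta\epsilon=\epsilon\otimes_R\epsilon,\qquad\tau(\epsilon)=\phi,\qquad
D\epsilon=-\bigl(\db\phi+\tfrac12[\phi,\phi]\bigr)\epsilon=0 .$$
Extend cochains $R$-linearly. These identities and \eqref{delta} give
$$(fg)(\epsilon)=f(\epsilon)\,g(\epsilon),\qquad
(\delta f)(\epsilon)=(\db+\phi)\bigl(f(\epsilon)\bigr).$$
So evaluation at $\epsilon$ is a homomorphism of sheaves of dg algebras
$$\cM_n\to(\cA\otimes R,\ \db+\phi).$$
It carries $B_n$ into $R$. It commutes with reduction to $\cA$, because
$\epsilon\equiv1$ modulo $m$. On $\cH^0$ it therefore induces a morphism
$\cO^u_n\to\cO_R$.

\subsection{Uniqueness}
Consider the first-order Kodaira--Spencer map of $X^u_n$,
$$\kappa:\operatorname{Der}(R^u_n,\CC)\to H^1(X,T).$$
It is surjective, by the existence statement applied to deformations over
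$\CC[t]/(t^2)$. Its source has dimension at most $h$, by Proposition
\ref{ring}. Hence $\kappa$ is injective.

Let $(\alpha,\theta)$ and $(\alpha',\theta')$ be two morphisms
$\cO^u_n\to\cO_R$. They agree modulo $m$. Suppose they agree modulo $m^k$, where
$k\geq1$. Then $\theta-\theta'$ induces a derivation
$$\cO^u_n\to m^k\cO_R/m^{k+1}\cO_R=\cO\otimes m^k/m^{k+1}.$$
Compose it with any linear form on $m^k/m^{k+1}$ to get a derivation
$\eta:\cO^u_n\to\cO$. On $R^u_n$, this restricts to the derivation
$\xi:R^u_n\to\CC$ obtained in the same way from $\alpha-\alpha'$.

Writing $\bar f$ for the reduction of $f$, the map
$f\mapsto\bar f+t\,\eta(f)$ is a morphism from $\cO^u_n$ to the trivial
deformation $\cO[t]/(t^2)$. By \eqref{cart}, the pullback of $X^u_n$ along the
tangent vector $\xi$ is trivial. Thus $\kappa(\xi)=0$, and so $\xi=0$. It
follows that $\eta$ kills $m^u\cO^u_n$ and descends to a derivation of $\cO$.
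This is a global holomorphic vector field, hence $\eta=0$. So the two morphisms
agree modulo $m^{k+1}$, and by induction they are equal. This proves (ii).

\subsection{Limits}
In the situation of (iii) we are given morphisms $\cO_{X_n}\to\cO_{X_{n-1}}$
covering $R_n\to R_{n-1}$. Since $R_{n-1}$ also has exponent $n$, uniqueness
shows that the composites
$$\cO^u_n\to\cO_{X_n}\to\cO_{X_{n-1}}\qquad\text{and}\qquad
\cO^u_n\to\cO^u_{n-1}\to\cO_{X_{n-1}}$$
are the same morphism. Hence both the $\alpha_n$ and the isomorphisms
$X_n\simeq\alpha_n^*X^u_n$ are compatible as $n$ varies. Their limits are
$\hat\alpha$ and an isomorphism $\hat X\simeq\hat\alpha^*\hat X^u$. Theorem
\ref{main} is proved. \qed

\medskip
\noindent{\bf Remark.} Under the identification
$\Hom(R^u_n,R)=H^0(C_n)\otimes R$, the homomorphism $\alpha_n$ is the class of
$\epsilon(\phi)$. By (ii), this class depends only on the deformation, and
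determines it. Applying (ii) to $\alpha^*X^u_n$ shows that every homomorphism
$\alpha:R^u_n\to R$, that is, every morphic class in the sense of \cite{R1},
has a representative $\epsilon(\phi)$. Thus the statements on which the
original proof rests come out here as consequences.

\end{document}
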